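# Vanishing Feedback Gain in Gaussian Broadcast Channels with Colored Noise and Common Message

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of one message, with perfect feedback, to $K\ge2$ receivers whose noises are independent copies of a colored Gaussian process. With a single receiver, feedback can be worth more than doubling the power, contrary to a conjecture of Cover. We show that with $K\ge 2$ receivers no code, linear or not, gains more than a factor $K/(K-1)$ in power. Cover's inequality therefore holds as soon as there is a second receiver, and the feedback capacity tends to the no-feedback capacity as $K\to\infty$.

We then determine the gain to first order. It equals $(1+o(1))\,G(P)/(K-1)$ for an explicit function $G$ of the power $P$ and the noise spectrum. This holds as $K\to\infty$ and, under a mild decay condition on the noise correlations, as $P\to\infty$ for each fixed $K\geq2$. In particular, the second receiver reduces the high-SNR gain from order at least $1/P$ to order $1/P^2$. A codebook combined with a linear filter of the average past noise attains both limits.

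## I. Introduction

We consider a Gaussian broadcast channel (BC) with feedback in which all $K$ receivers want the same message. Their noises are mutually independent and have a common power spectrum. Without feedback, the capacity is the water-filling value $C(P)$, whatever $K$ is. With white noise, feedback does not change it. With colored noise, feedback helps a single receiver. The question is how much of this help survives when there are several.

The single-receiver problem has a long history. Cover and Pombra [2] characterized its feedback capacity $C_1(P)$ and proved that it is at most $2C(P)$ and at most $C(P)$ plus half a bit. Chen and Yanagi [3] refined both bounds. Kim [4] gave a variational formula for stationary noise; see [5], [6] for recent developments. Cover [7] conjectured that $C_1(P)\le C(2P)$, and Kim [8] found a counterexample.

For the feedback capacity $C_K(P)$ with $K\ge2$ receivers, the only upper bounds that we know of are inherited from $C_K\le C_1$. They do not improve with $K$. They leave open whether the feedback gain persists for many receivers, and even whether $C_K$ is smaller than $C_1$.

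This paper answers both questions. We prove that
$$C_K(P)\le C\Big(\frac{K}{K-1}P\Big),$$
and that $C<C_K<C_1$ whenever the noise is not white. We also find the exact leading term of $C_K-C$, both for many receivers and for large power. We do not obtain a formula for $C_K(P)$ when $K$ and $P$ are both fixed.

The guiding idea comes from Wu, Minero, and Wigger [1], who studied white noise and linear-feedback schemes built on a single message point. They observed that the part of the input devoted to one receiver's noise serves that receiver alone and disturbs the others. They made this precise by converting a common-message scheme into a scheme for $K$ private messages, to which a private-message converse applies. Their conversion relies on linearity.

Proposition 1 below carries the idea over to arbitrary codes. We add an auxiliary receiver that is slightly less noisy than the real ones and sends no feedback. Whatever Receiver $k$ learns beyond the auxiliary receiver is charged to the information that the auxiliary receiver obtains about the $k$-th noise. The $K$ noises are independent. They therefore act as $K$ private messages, which must share the capacity of the auxiliary receiver with the true message.

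The exact asymptotics use the other half of the observation in [1]: information about the other receivers' noises that reaches Receiver $k$ is a loss of rate. We show that a good code must keep this loss small, that its inputs are then predictable over short horizons, and that it consequently cannot beat a linear scheme to first order.

Auxiliary receivers were developed as a converse tool by Gohari and Nair [9]. We compare receivers through Borell's reverse hypercontractivity [10], which was used for other converses in [11], [12]. Our coding scheme has the form used by Cover and Pombra [2] and Ozarow [13] for one receiver. An effect related to ours appears in [14], where transmitter knowledge of $K$ independent interferences on a noiseless binary channel is shown to be worth $O(1/K)$. Feedback for memoryless multicast networks with several transmitters is studied in [15].

Section II describes the model, and Section III recalls the results with which ours are compared. Section IV states the main results. Section V proves Proposition 1, and Sections VI and VII prove Theorem 2. The appendices contain the remaining proofs.

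*Notation:* Logarithms are natural, $\gamma$ is the standard normal law, and $h_0:=\frac12\log 2\pi e$. Functions on $[-\pi,\pi]$ are written $u(\theta)=\sum_d u_de^{-\mathrm{i}d\theta}$ and always have real coefficients $u_d$. We put
$$\langle u\rangle:=\frac1{2\pi}\int_{-\pi}^{\pi}u\,d\theta,\qquad \|u\|^2:=\langle|u|^2\rangle,\qquad [u]_+:=\sum_{d\ge1}u_de^{-\mathrm{i}d\theta}.$$
We call $u$ *strictly causal* if $u=[u]_+$, and denote the space of such square-integrable functions by $\mathcal H_+$. A *polynomial* is a trigonometric polynomial. The $n\times n$ matrix $\mathsf T(u)$ has entries $u_{i-j}$. The operator and Frobenius norms of a matrix are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$.

We repeatedly use the Donsker–Varadhan inequality
$$\mathbb E_P[\varphi]\le D(P\|Q)+\log\mathbb E_Q[e^{\varphi}],\tag{1}$$
valid for bounded or nonnegative $\varphi$. The supremum of $\mathbb E_P[\varphi]-\log\mathbb E_Q[e^\varphi]$ over bounded $\varphi$ equals $D(P\|Q)$.

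## II. Setup

### A. System Model and Capacity

At time $i$, Receiver $k\in\{1,\dots,K\}$ observes
$$\tilde Y_{k,i}=\tilde X_i+\tilde Z_{k,i}.$$
The noises $\{\tilde Z_{k,i}\}_i$ are independent across $k$. Each is a centered stationary Gaussian process with autocovariance $\{r_d\}$. We assume that $\sum_d|r_d|<\infty$ and that the spectrum $S(\theta):=\sum_dr_de^{-\mathrm{i}d\theta}$ is strictly positive. Its extreme values are $S_{\min}$ and $S_{\max}$.

The message $M$ is uniform on $\{1,\dots,\lfloor e^{nR}\rfloor\}$ and independent of the noises. The input $\tilde X_i$ is an arbitrary function of $M$ and of all outputs before time $i$. Equivalently, it is a function of $M$ and of all noise samples before time $i$. For a given $P>0$, the inputs must satisfy
$$\sum_{i=1}^n\mathbb E[\tilde X_i^2]\le nP.$$

Each receiver guesses $M$ from its own outputs. A rate $R$ is achievable if the probability that some receiver errs can be made to vanish as $n\to\infty$. The supremum of the achievable rates is $C_K(P)$.

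### B. Linear-Feedback Schemes with a Codebook

Let $b$ be a strictly causal polynomial of degree $m$. A *linear-feedback scheme with a codebook* is silent for $m$ channel uses and then sends
$$\tilde X_i=v_i(M)+\frac1K\sum_{k=1}^K\sum_{d=1}^mb_d\,\tilde Z_{k,i-d}.\tag{2}$$
The codewords $\{v_i(M)\}_i$ are arbitrary. In the schemes of [1], by contrast, they are all multiples of one vector.

### C. Whitened Form of a Code

Write the noise covariance matrix as $\mathsf T(S)=\mathsf L\mathsf L^{\mathsf T}$, with $\mathsf L$ lower triangular with positive diagonal. Multiplying the input, output, and noise vectors by $\mathsf L^{-1}$ gives
$$\mathbf Y_k=\mathbf X+\mathbf Z_k,\qquad \mathbf Z_k\sim\mathcal N(0,\mathsf I),\qquad \mathbb E[\mathbf X^{\mathsf T}\Lambda\mathbf X]\le nP,\tag{3}$$
where $\Lambda:=\mathsf L^{\mathsf T}\mathsf L$. The matrix $\Lambda$ has the same eigenvalues as $\mathsf T(S)$, and they lie in $[S_{\min},S_{\max}]$.

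Let $Z^{i-1}$ denote the whitened noise samples of all receivers before time $i$, and put
$$\mathcal G_i:=(M,Z^{i-1}),$$
with $\mathcal G_i:=M$ for $i\le1$. Since $\mathsf L$ is lower triangular, $X_i$ is a function of $\mathcal G_i$. By Fano's inequality, every achievable rate satisfies
$$R\le\varliminf_{n\to\infty}\frac{\bar I}{n},\qquad \bar I:=\frac1K\sum_{k=1}^KI(M;\mathbf Y_k).\tag{4}$$

## III. For Comparison: No Feedback, and Feedback from a Single Receiver

Define the water level $\mu$ by $\langle(\mu-S)^+\rangle=P$, and let
$$a:=\min\{S/\mu,\,1\},\qquad q:=(S/\mu-1)^+.$$
Then $a+q=S/\mu$ and $\langle1-a\rangle=P/\mu$. Without feedback the capacity is [16]
$$C(P)=-\tfrac12\langle\log a\rangle=\lim_{n\to\infty}\ \max_{\mathsf K\succeq0:\ \operatorname{tr}(\Lambda\mathsf K)\le nP}\frac1{2n}\log\det(\mathsf I+\mathsf K).\tag{5}$$
It is concave in $P$, with derivative $1/(2\mu)$.

With feedback and one receiver, the capacity is $C_1(P)=\lim_nC_{1,n}(P)$ [2], [4]. In whitened form,
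$$C_{1,n}(P)=\max\frac1{2n}\log\det\big(\mathsf K+(\mathsf I+\mathsf B)(\mathsf I+\mathsf B)^{\mathsf T}\big).\tag{6}$$
The maximum is over $\mathsf K\succeq0$ and strictly lower-triangular $\mathsf B$ with $\operatorname{tr}\big(\Lambda(\mathsf K+\mathsf B\mathsf B^{\mathsf T})\big)\le nP$.

## IV. Main Results

We first bound the feedback gain for every $K\ge2$ (Proposition 1, Theorem 1, and Corollary 1). We then show that the gain is positive but smaller than for one receiver (Proposition 2). Finally, we determine its leading term (Theorem 2).

**Proposition 1.** *Consider any code in the whitened form (3). Let $\tau\in(0,1)$ and $\mathbf J:=\mathbf X+\sqrt\tau\,\mathbf B$, where $\mathbf B\sim\mathcal N(0,\mathsf I)$ is independent of the message and the noises. Then*
$$\sum_{k=1}^KI(M;\mathbf Y_k)\le K\,I(M;\mathbf J)+\frac1{1-\tau}\,I(\mathbf Z_1,\dots,\mathbf Z_K;\mathbf J\mid M).\tag{7}$$

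*Proof.* See Section V. ∎

**Theorem 1.** *For all $K\ge2$ and $P>0$,*
$$C_K(P)\le C\Big(\frac K{K-1}P\Big).$$

*Proof.* Take $\tau=1-1/K$ in (7). Both terms on the right then have coefficient $K$, so
$$\bar I\le I(M,\mathbf Z_1,\dots,\mathbf Z_K;\mathbf J)=I(\mathbf X;\mathbf J)\le\tfrac12\log\det\big(\mathsf I+\tau^{-1}\mathbb E[\mathbf X\mathbf X^{\mathsf T}]\big).$$
Now use (3), (4), and (5). ∎

The concavity of $C$ and the inequality $P\le\mu$ give the following corollary.

**Corollary 1.** *For all $K\ge2$, Cover's inequality $C_K(P)\le C(2P)$ holds, and*
$$0\le C_K(P)-C(P)\le\frac{P}{2\mu(K-1)}\le\frac1{2(K-1)}.$$

**Remark 1.** Proposition 1 uses neither stationarity nor the form of the power constraint. For every blocklength and every nonsingular noise covariance matrix, it bounds $\bar I/n$ by the no-feedback block capacity at power $KP/(K-1)$.

**Proposition 2.** *If $S$ is not constant, then $C(P)<C_K(P)<C_1(P)$ for all $K\ge2$ and $P>0$.*

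*Proof.* See Appendix A. ∎

Define
$$G(P):=\max_{b\in\mathcal H_+}\Big\langle a\operatorname{Re}b-\tfrac12(1+q)|b|^2\Big\rangle.\tag{8}$$
The objective is a strictly concave and coercive quadratic. It has a unique maximizer $b^\star$, and stationarity gives
$$[a-qb^\star]_+=b^\star,\qquad G(P)=\tfrac12\langle q|b^\star|^2\rangle+\tfrac12\|b^\star\|^2.\tag{9}$$
Thus $G(P)=0$ if and only if $a$ is constant, that is, if and only if the noise is white.

When the water covers the whole spectrum, we have $\mu=P+r_0\ge S_{\max}$ and $q=0$. In this case
$$G(P)=\frac{\sum_{d\ge1}r_d^2}{2(P+r_0)^2}.\tag{10}$$
In general, let $g$ be the minimum-phase factor with $|g|^2=1+q$. Substituting $gb$ for $b$ as the variable in (8) gives $G(P)=\frac12\|[a/\bar g]_+\|^2$.

**Theorem 2.** *(a) For every $P>0$,*
$$\lim_{K\to\infty}K\big(C_K(P)-C(P)\big)=G(P).$$
*(b) If $\sum_{d\ge1}d\,|r_d|<\infty$, then for every $K\ge2$,*
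$$\lim_{P\to\infty}P^2\big(C_K(P)-C(P)\big)=\frac1{2(K-1)}\sum_{d\ge1}r_d^2.$$
*Both limits are attained by linear-feedback schemes with a codebook.*

*Proof.* See Section VI for achievability and Section VII for the converse. ∎

The condition in (b) holds for every rational spectrum allowed by our model. For example, if $r_d=\alpha^{|d|}$, the limit is $\alpha^2/\big(2(K-1)(1-\alpha^2)\big)$. The restriction $K\ge2$ is essential: Section VI shows that
$$\varliminf_{P\to\infty}P\big(C_1(P)-C(P)\big)\ge\tfrac12\max_{d\ge1}|r_d|.\tag{11}$$

**Remark 2.** The excess power factor $1/(K-1)$ in Theorem 1 is asymptotically within a factor of two of the best universal one. Suppose $C_K(P)\le C\big((1+c/K)P\big)$ for all spectra and all large $K$. Theorem 2(a) then forces $c\ge2\mu G/P$. Take $S=1-w$ with $w$ smooth and $0\le w<1$, and take $P=\langle w\rangle$, so that $\mu=1$. By (10),
$$\frac{2\mu G}{P}=\frac{\langle w^2\rangle-\langle w\rangle^2}{2\langle w\rangle}.$$
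This approaches $1/2$ when $w$ approaches the indicator of a narrow band.

## V. Proof of Proposition 1

We replace the outputs of Receiver $k$ by those of the auxiliary receiver, one time instant after another. Each replacement uses the following lemma, in which $N$ and $B$ are standard normal.

**Lemma 1.** *Let $\tau\in(0,1)$, let $\varphi:\mathbb R\to\mathbb R$ be bounded and measurable, and define*
$$\psi(x):=\log\mathbb E\big[e^{\varphi(x+\sqrt{1-\tau}N)}\big].$$
*For every $x\in\mathbb R$ and every probability law $\nu$,*
$$\int\varphi(x+z)\,\nu(dz)\le\mathbb E\big[\psi(x+\sqrt\tau B)\big]+\frac{D(\nu\|\gamma)}{1-\tau}.$$

*Proof.* For $F>0$, let $(U_\rho F)(y):=\mathbb E[F(\rho y+\sqrt{1-\rho^2}N)]$. Borell's inequality [10] states that
$$\|U_\rho F\|_{L^{p'}(\gamma)}\ge\|F\|_{L^p(\gamma)}\quad\text{if } p'\le p<1\text{ and }1-p\ge\rho^2(1-p'),$$
where $\|F\|_{L^0(\gamma)}:=\exp\int\log F\,d\gamma$. Choose $F=e^{\varphi(x+\cdot)}$, $\rho=\sqrt\tau$, $p'=0$, and $p=1-\tau$. This gives
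$$\mathbb E\big[\psi(x+\sqrt\tau B)\big]\ge\frac1{1-\tau}\log\int e^{(1-\tau)\varphi(x+z)}\gamma(dz).$$
Apply (1) to the function $(1-\tau)\varphi(x+\cdot)$ and the laws $\nu$ and $\gamma$. ∎

Fix $k$ and $i$, and define
$$O:=(Y_k^{i-1},J_{i+1}^n),\qquad d_{k,i}:=I(Z_{k,i};J_{i+1}^n\mid\mathcal G_i).$$
We claim that
$$I(M;Y_{k,i}\mid O)\le I(M;J_i\mid O)+\frac{d_{k,i}}{1-\tau}.\tag{12}$$

To prove this, let $W:=(\mathcal G_i,J_{i+1}^n)$. We use three facts.

- The triple $(M,O,X_i)$ is a function of $W$.
- The sample $B_i$ is independent of $W$, because it is never fed back. Given $W$, therefore, $J_i\sim\mathcal N(X_i,\tau)$.
- Since $Z_{k,i}$ is independent of $\mathcal G_i$, we have $\mathbb E\big[D(P_{Z_{k,i}|W}\|\gamma)\big]=d_{k,i}$.

Let $\varphi(m,o,y)$ be bounded and measurable, and form $\psi(m,o,\cdot)$ from $\varphi(m,o,\cdot)$ as in Lemma 1. Apply the lemma conditionally on $W$, with $x=X_i$ and $\nu=P_{Z_{k,i}|W}$. After averaging,
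$$\mathbb E[\varphi(M,O,Y_{k,i})]\le\mathbb E[\psi(M,O,J_i)]+\frac{d_{k,i}}{1-\tau}.\tag{13}$$

Let $Q(\cdot|o)$ be the convolution of $P_{J_i|O=o}$ with $\mathcal N(0,1-\tau)$. By (1), with reference law $P_{M,O}P_{J_i|O}$,
$$\mathbb E[\psi(M,O,J_i)]\le I(M;J_i\mid O)+\log\mathbb E_{P_{M,O}P_{J_i|O}}[e^\psi]=I(M;J_i\mid O)+\log\mathbb E_{P_{M,O}Q}[e^\varphi].\tag{14}$$
Combine (13) and (14), and take the supremum over $\varphi$. The result is
$$D\big(P_{M,O,Y_{k,i}}\,\big\|\,P_{M,O}Q\big)\le I(M;J_i\mid O)+\frac{d_{k,i}}{1-\tau}.$$
The left side is at least $I(M;Y_{k,i}\mid O)$, because $Q$ does not depend on $M$. This proves (12).

Adding $I(M;O)$ to both sides of (12) gives
$$I(M;Y_k^{i},J_{i+1}^n)\le I(M;Y_k^{i-1},J_i^n)+\frac{d_{k,i}}{1-\tau}.$$
Chaining these inequalities over $i$ yields
$$I(M;\mathbf Y_k)\le I(M;\mathbf J)+\frac1{1-\tau}\sum_{i=1}^nd_{k,i}.\tag{15}$$

Finally, $Z_{1,i},\dots,Z_{K,i}$ are independent given $\mathcal G_i$. Hence
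$$\sum_{i=1}^n\sum_{k=1}^Kd_{k,i}\le\sum_{i=1}^nI(Z_{1,i},\dots,Z_{K,i};\mathbf J\mid\mathcal G_i)=I(\mathbf Z_1,\dots,\mathbf Z_K;\mathbf J\mid M).$$
Summing (15) over $k$ proves (7). ∎

## VI. Proof of Theorem 2: Coding Scheme

### A. Achievable Rates

Use the scheme (2), and put $\nu:=2\operatorname{Re}b+|b|^2$. Each receiver observes the codeword in stationary Gaussian noise that is independent of $M$. Its spectrum is
$$S\cdot\Big(\Big|1+\frac bK\Big|^2+\frac{K-1}{K^2}|b|^2\Big)=S\cdot\Big(1+\frac\nu K\Big).$$
This is strictly positive if $K\ge2$, or if $\max|b|<1$.

The feedback term in (2) is independent of the codeword and has power $\langle S|b|^2\rangle/K$. All receivers see the same channel, so a single code serves them all by the union bound. The coding theorem for stationary Gaussian noise [16] gives
$$C_K(P)\ge\frac12\Big\langle\log\Big(1+\frac{S_V}{S(1+\nu/K)}\Big)\Big\rangle\tag{16}$$
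for every spectrum $S_V\ge0$ with $\langle S_V\rangle+\langle S|b|^2\rangle/K\le P$.

### B. Many Receivers

Let $\kappa:=\langle S|b|^2\rangle/P$. For $K>\kappa$, choose $S_V=(1-\kappa/K)(\mu-S)^+$. Then (16) becomes
$$C_K-C\ge\frac12\Big\langle\log\Big(1+\frac{a\nu-\kappa(1-a)}K\Big)-\log\Big(1+\frac\nu K\Big)\Big\rangle.\tag{17}$$
We have $\langle\nu\rangle=\|b\|^2$ and $\kappa\langle1-a\rangle=\langle(a+q)|b|^2\rangle$. The right side of (17) therefore equals
$$\frac1K\Big\langle a\operatorname{Re}b-\tfrac12(1+q)|b|^2\Big\rangle+O(K^{-2}).$$
Polynomials are dense in $\mathcal H_+$, so $\varliminf_KK(C_K-C)\ge G(P)$.

### C. Large Power

For large $P$ we have $\mu=P+r_0$. Choose
$$S_V=\mu'-S\,(1+\nu/K),\qquad \mu':=\mu+\tfrac2K\langle S\operatorname{Re}b\rangle.$$
This meets the power constraint with equality. It is nonnegative for large $P$ as long as $b$ stays bounded. By (16),
$$C_K-C\ge\frac12\log\Big(1+\frac{2\langle S\operatorname{Re}b\rangle}{K\mu}\Big)-\frac12\Big\langle\log\Big(1+\frac\nu K\Big)\Big\rangle.\tag{18}$$

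Take $b=c/\mu$ for a fixed strictly causal polynomial $c$. Since $\langle(\operatorname{Re}c)^2\rangle=\frac12\|c\|^2$,
$$\Big\langle\log\Big(1+\frac\nu K\Big)\Big\rangle=\frac{(K-1)\|c\|^2}{K^2\mu^2}+O(\mu^{-3}).$$
Consequently
$$\varliminf_{P\to\infty}P^2(C_K-C)\ge\frac1K\sum_{d\ge1}r_dc_d-\frac{K-1}{2K^2}\sum_{d\ge1}c_d^2.$$
Choose $c_d=Kr_d/(K-1)$ for $1\le d\le m$, and let $m\to\infty$. This gives the lower bound in part (b).

For $K=1$, take instead $b=\frac12\operatorname{sgn}(r_d)e^{-\mathrm{i}d\theta}$. The last term in (18) is then $-\langle\log|1+b|\rangle=0$, and (11) follows.

## VII. Proof of Theorem 2: Converse

Throughout this section $K\ge2$, and
$$\delta:=\frac1{K-1},\qquad v:=\frac{\mu}{S_{\min}}>1.$$
We work with an arbitrary code in whitened form.

### A. One Gain and Two Losses

Define the matrix functions
$$\mathsf A:=\min\{\Lambda/\mu,\mathsf I\},\qquad \mathsf Q:=(\Lambda/\mu-\mathsf I)^+.$$
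They satisfy $\mathsf A+\mathsf Q=\Lambda/\mu$ and $\mathsf A^{-1}\preceq v\mathsf I$. Let $\bar{\mathbf Z}:=\frac1K\sum_k\mathbf Z_k$, and let $\mathbf Z_{\setminus k}$ denote the noises of all receivers other than $k$.

Given $(M,\mathbf Z_{\setminus k},Y_k^{i-1})$, the input $X_i$ is known and $Z_{k,i}$ is standard normal. Hence $h(\mathbf Y_k|M,\mathbf Z_{\setminus k})=nh_0$, and
$$\ell_k:=I(\mathbf Z_{\setminus k};\mathbf Y_k\mid M)=h(\mathbf Y_k|M)-nh_0.\tag{19}$$
We measure two losses per channel use:
$$\ell:=\frac1{nK}\sum_k\ell_k,\qquad\Delta:=\frac1{nK}\sum_kD\big(P_{\mathbf Y_k}\,\big\|\,\mathcal N(0,\mathsf A^{-1})\big).$$
The first is the leakage of the other receivers' noises. The second is the deviation of the outputs from their water-filling law.

Expressing $h(\mathbf Y_k)$ through the divergence above and using (19), we obtain the identity
$$\bar I=\tfrac12\big(\operatorname{tr}\mathsf A-n-\log\det\mathsf A\big)+\tfrac12\mathbb E[\mathbf X^{\mathsf T}\mathsf A\mathbf X]+\mathbb E[\mathbf X^{\mathsf T}\mathsf A\bar{\mathbf Z}]-n\Delta-n\ell.$$
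The power constraint then gives
$$\frac{\bar I}n\le\Gamma_n+\frac1n\mathbb E[\mathbf X^{\mathsf T}\mathsf A\bar{\mathbf Z}]-\frac1{2n}\mathbb E[\mathbf X^{\mathsf T}\mathsf Q\mathbf X]-\Delta-\ell,\tag{20}$$
where
$$\Gamma_n:=\frac1{2n}\big(\operatorname{tr}\mathsf A-n-\log\det\mathsf A\big)+\frac P{2\mu}.$$

By Appendix C and $\langle1-a\rangle=P/\mu$, we have $\Gamma_n\to C(P)$. The only possible gain in (20) is thus the correlation between the input and the average noise.

### B. The Price of Correlation

Let $\bar Z^{(k)}_j:=\delta\sum_{l\ne k}Z_{l,j}$. This variable is $\mathcal N(0,\delta)$ and independent of $\mathbf Z_k$. Its average over $k$ is $\bar Z_j$.

**Lemma 2.** *Let each $\Phi_{k,j}$ be a square-integrable function of $(\mathcal G_j,\mathbf Y_k)$. For every $t>0$,*
$$\frac1{nK}\sum_{k,j}\mathbb E\big[\bar Z_j^{(k)}\Phi_{k,j}\big]\le t\,\ell+\frac\delta{2t}\cdot\frac1{nK}\sum_{k,j}\mathbb E[\Phi_{k,j}^2].$$

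*Proof.* The pair $(\mathcal G_j,\mathbf Y_k)$ is a function of $W:=(M,Z_{\setminus k}^{j-1},\mathbf Y_k)$. Let $x:=\mathbb E[\bar Z_j^{(k)}|W]$. Any law with mean $x$ has divergence at least $x^2/(2\delta)$ from $\mathcal N(0,\delta)$. Therefore
$$\frac{\mathbb E[x^2]}{2\delta}\le I(\bar Z_j^{(k)};W)\le I\big(Z_{\setminus k,j};\mathbf Y_k\,\big|\,M,Z_{\setminus k}^{j-1}\big).$$
The right sides sum over $j$ to $\ell_k$. To finish, use $\mathbb E[\bar Z_j^{(k)}\Phi_{k,j}]=\mathbb E[x\Phi_{k,j}]$ and
$$x\Phi\le\frac{tx^2}{2\delta}+\frac{\delta\Phi^2}{2t}.$$
∎

Applied directly to the outputs, Lemma 2 gives a gain of order $1/K$, but with too large a constant, because the outputs contain the full signal power. The next lemma lets us subtract the signal first. It says that a code with small losses has inputs that are nearly determined $m$ steps in advance.

**Lemma 3.** *For an integer $m\ge1$, let*
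$$V_m:=\frac1n\sum_i\mathbb E\big[\operatorname{Var}(X_i|\mathcal G_{i-m})\big].$$
*For every $\epsilon\in(0,\frac12]$,*
$$V_m\le6\epsilon+\frac{16v(m+1)\log(6v/\epsilon)}{\epsilon}\,\ell+16v\,\Delta.$$

*Proof.* See Appendix B. ∎

### C. A Bound on the Gain

**Lemma 4.** *Let $b$ be a strictly causal polynomial, and let $f$ be a polynomial with $f_d=0$ for $|d|>m$, where $m\geq1$. Put*
$$\phi:=\sum_{d\ge1}|f_d|,\qquad\omega:=\max a+\max q\cdot\max|b|+\max|f|.$$
*Let $\eta\in(0,\frac14]$ and $\epsilon\in(0,\frac12]$ satisfy*
$$\delta v\Big(16\phi^2(m+1)\log\frac{6v}\epsilon+2\omega^2\Big)\le\eta^2\epsilon.\tag{21}$$
*Then*
$$\frac{C_K-C}{\delta}\le\frac{\langle q|b|^2\rangle}2+\frac{\|[f]_+\|^2}{2(1-3\eta)}+\frac{6\epsilon\phi^2}\eta+\frac v\eta\,\|a-qb-f\|^2.\tag{22}$$

*Proof.* Write $\mathsf B:=\mathsf T(b)$ and $\mathsf F:=\mathsf A-\mathsf Q\mathsf B-\mathsf T(f)$, so that $\|\mathsf F\|_{\rm op}\le\omega$. We use two facts. First,
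$$(\mathbf X-\mathsf B\bar{\mathbf Z})^{\mathsf T}\mathsf Q\,(\mathbf X-\mathsf B\bar{\mathbf Z})\ge0.$$
Second, causality gives $\mathbb E[X_i\bar Z_j]=0$ for $j\ge i$, so $f$ may be replaced by $[f]_+$ in $\mathbb E[\mathbf X^{\mathsf T}\mathsf T(f)\bar{\mathbf Z}]$. With these facts, (20) yields
$$\frac{\bar I}n\le\Gamma_n+\frac{\operatorname{tr}(\mathsf B^{\mathsf T}\mathsf Q\mathsf B)}{2nK}+E_1+E_2-\Delta-\ell,\tag{23}$$
where
$$E_1:=\frac1n\mathbb E\big[\mathbf X^{\mathsf T}\mathsf T([f]_+)\bar{\mathbf Z}\big],\qquad E_2:=\frac1n\mathbb E\big[\mathbf X^{\mathsf T}\mathsf F\bar{\mathbf Z}\big].$$

*The term $E_1$.* Define
$$\Phi_{k,j}:=\sum_{d=1}^{\min\{m,\,n-j\}}f_d\big(Y_{k,j+d}-\mathbb E[X_{j+d}|\mathcal G_j]\big).$$
The variable $\bar Z_j^{(k)}$ is independent of $\mathbf Z_k$ and also of $\mathcal G_j$. Hence
$$E_1=\frac1{nK}\sum_{k,j}\mathbb E\big[\bar Z_j^{(k)}\Phi_{k,j}\big].$$

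Split $\Phi_{k,j}$ into a filtered version of $\mathbf Z_k$ and a sum of prediction errors. For $d\le m$, the variable $\mathcal G_j$ determines $\mathcal G_{j+d-m}$. Minkowski's inequality therefore gives
$$\frac1n\sum_j\mathbb E[\Phi_{k,j}^2]\le\big(\|[f]_+\|+\phi\sqrt{V_m}\big)^2\le\frac{\|[f]_+\|^2}{1-\eta}+\frac{\phi^2V_m}\eta.$$
Lemma 2 with $t=1-2\eta$ now shows that
$$E_1\le(1-2\eta)\ell+\frac{\delta\|[f]_+\|^2}{2(1-3\eta)}+\frac{\delta\phi^2}\eta V_m.\tag{24}$$

*The term $E_2$.* Apply (1) to $\beta\|\mathsf F^{\mathsf T}\mathbf y\|^2$, with $\beta:=1/(4v\omega^2)$ and reference law $\mathcal N(0,\mathsf A^{-1})$. The eigenvalues of $2\beta\,\mathsf F^{\mathsf T}\mathsf A^{-1}\mathsf F$ are at most $1/2$, and $-\log(1-x)\le2x$ on $[0,\frac12]$. The logarithmic moment in (1) is thus at most $2\beta v\|\mathsf F\|_F^2$. It follows that
$$\frac1{nK}\sum_k\mathbb E\|\mathsf F^{\mathsf T}\mathbf Y_k\|^2\le4v\omega^2\Delta+\frac{2v}n\|\mathsf F\|_F^2.$$
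Lemma 2 with $\Phi_{k,j}=(\mathsf F^{\mathsf T}\mathbf Y_k)_j$ and $t=\eta$ gives
$$E_2\le\eta\ell+\frac{2\delta v\omega^2}\eta\Delta+\frac{\delta v}{\eta n}\|\mathsf F\|_F^2.\tag{25}$$

*Combining the bounds.* Insert (24), (25), and Lemma 3 into (23). The resulting coefficients of $\ell$ and $\Delta$ are, respectively,
$$-\eta+\frac{16\delta v\phi^2(m+1)\log(6v/\epsilon)}{\eta\epsilon}\qquad\text{and}\qquad-1+\frac{\delta v(16\phi^2+2\omega^2)}\eta.$$
Both are nonpositive by (21), so these terms can be dropped. What remains does not depend on the code. By Appendix C,
$$\frac1n\operatorname{tr}(\mathsf B^{\mathsf T}\mathsf Q\mathsf B)\to\langle q|b|^2\rangle,\qquad\frac1n\|\mathsf F\|_F^2\to\|a-qb-f\|^2.$$
Together with (4), $\Gamma_n\to C$, and $1/K\le\delta$, this proves (22). ∎

### D. Many Receivers

Fix $P$ and the parameters $b,f,\eta,\epsilon$. Condition (21) holds for all large $K$. The right side of (22) is therefore an upper bound on $\varlimsup_KK(C_K-C)$.

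Now take four limits in this order: $\epsilon\to0$; then $f\to a-qb$ in $L^2$; then $\eta\to0$; and finally $b\to b^\star$ in $L^2$. By (9),
$$\varlimsup_{K\to\infty}K(C_K-C)\le\tfrac12\langle q|b^\star|^2\rangle+\tfrac12\big\|[a-qb^\star]_+\big\|^2=G(P).$$

### E. Large Power

Fix $K\ge2$, $\eta$, and $\epsilon$. For large $P$ we have $\mu=P+r_0$, $a=S/\mu$, and $q=0$. Choose
$$b=0,\qquad m=\lceil\sqrt\mu\,\rceil,\qquad f=\frac1\mu\sum_{|d|\le m}r_de^{-\mathrm{i}d\theta}.$$
Then $\phi$ and $\omega$ are $O(1/\mu)$, and $v=O(\mu)$. The left side of (21) is $O(\mu^{-1/2}\log\mu)$, so (21) holds for large $P$. Moreover,
$$\mu^2v\,\|a-f\|^2=\frac{2\mu}{S_{\min}}\sum_{d>m}r_d^2\le\frac{2\mu}{S_{\min}m^2}\Big(\sum_{d>m}d\,|r_d|\Big)^2\longrightarrow0.$$
Multiplying (22) by $\mu^2$ gives
$$\varlimsup_{P\to\infty}P^2(C_K-C)\le\frac1{K-1}\Bigg(\frac{\sum_{d\ge1}r_d^2}{2(1-3\eta)}+\frac{6\epsilon}\eta\Big(\sum_{d\ge1}|r_d|\Big)^2\Bigg).$$
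Let $\epsilon\to0$ and then $\eta\to0$. This completes the proof of Theorem 2. ∎

## Appendix A: Proof of Proposition 2

If $S$ is not constant, neither is $a$. Hence $a_d\ne0$ for some $d\ge1$. Fix $K$ and take $b=se^{-\mathrm{i}d\theta}$ in (17). As $s\to0$, the right side is $sa_d/K+O(s^2)$. It is positive for small $s$ of the appropriate sign, so $C_K>C$.

For the upper bound, write $\mathbf X=\mathsf B\mathbf Z_k+\mathbf V$ with $\mathsf B:=\mathbb E[\mathbf X\mathbf Z_k^{\mathsf T}]$. The matrix $\mathsf B$ is strictly lower triangular, and $\mathbf V$ is uncorrelated with $\mathbf Z_k$. The Gaussian bound on entropy and (6) give $h(\mathbf Y_k)-nh_0\le nC_{1,n}$. By (19),
$$\bar I/n\le C_{1,n}-\ell.\tag{26}$$

Next, $\mathsf A\preceq\mathsf I$ and $\mathsf A\preceq\Lambda/\mu$ imply
$$\mathbb E\|\mathsf A\mathbf Y_k\|^2\le2nP/\mu+2n\le4n.$$
Apply Lemma 2 with $\Phi_{k,j}=(\mathsf A\mathbf Y_k)_j$, and drop the three nonpositive terms in (20). For every $t>0$,
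$$\bar I/n\le\Gamma_n+t\ell+2\delta/t.\tag{27}$$

Add $t$ times (26) to (27), and let $n\to\infty$:
$$(1+t)\,C_K\le C+tC_1+2\delta/t.$$
The choice $t=4\delta/(C_K-C)$ gives
$$C_1-C_K\ge\frac{K-1}8\,(C_K-C)^2>0.$$
∎

## Appendix B: Proof of Lemma 3

Let $\lambda:=\sqrt{2v\log(6v/\epsilon)}$. Let $c(y)$ be $y$ clipped to $[-\lambda,\lambda]$, and let $e(y):=y-c(y)$.

*Step 1: The outputs have small tails.* The function $y\mapsto e(y)^2=((|y|-\lambda)^+)^2$ is convex, and so is
$$\mathbf y\mapsto\exp\Big(\sum_ie(y_i)^2/(4v)\Big).$$
Since $\mathsf A^{-1}\preceq v\mathsf I$, Jensen's inequality shows that its mean under $\mathcal N(0,\mathsf A^{-1})$ is at most its mean under $\mathcal N(0,v\mathsf I)$.

For $Y\sim\mathcal N(0,v)$, the inequality $(\lambda+x)^2\ge\lambda^2+x^2$ for $x\ge0$ gives
$$\mathbb E\big[\exp\big(e(Y)^2/(4v)\big)\big]\le1+\sqrt2\exp\big(-\lambda^2/(2v)\big).$$
By (1), therefore,
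$$\frac1{nK}\sum_{k,i}\mathbb E[e(Y_{k,i})^2]\le4v\Delta+4\sqrt2\,v\exp\big(-\lambda^2/(2v)\big)\le4v\Delta+\epsilon.\tag{28}$$

*Step 2: Two receivers are nearly independent over a window.* Fix $k\ne l$ and $i$. Let $w:=\{\max(i-m,1),\dots,i\}$ and $\mathcal G:=\mathcal G_{i-m}$. Define
$$\sigma_{k,t}:=h(Y_{k,t}|M,Y_k^{t-1})-h_0.$$
These numbers are nonnegative, and they sum over $t$ to $\ell_k$ by (19).

The variable $\mathcal G$ determines $M$ and all outputs before the window. Hence
$$h(Y_{k,w}|\mathcal G)\le|w|h_0+\sum_{t\in w}\sigma_{k,t}.$$
On the other hand, applying the chain rule and conditioning the $t$-th term on $\mathcal G_t$ gives
$$h(Y_{k,w},Y_{l,w}|\mathcal G)\ge2|w|h_0.$$
It follows that
$$I(Y_{k,i};Y_{l,i}|\mathcal G)\le I(Y_{k,w};Y_{l,w}|\mathcal G)\le\sum_{t\in w}(\sigma_{k,t}+\sigma_{l,t}).$$
Each $t$ lies in at most $m+1$ windows. The average of the left side over $i$ and over ordered pairs $k\ne l$ is thus at most $2(m+1)\ell$.

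*Step 3: The input is nearly constant.* Condition on a value of $\mathcal G$. Write $V$ for the conditional variance of $X_i$, and $I$ for the mutual information between $Y_{k,i}$ and $Y_{l,i}$ under this conditioning. For $N\sim\gamma$, define
$$\bar c(x):=\mathbb E[c(x+N)],\qquad \bar e(x):=\mathbb E[e(x+N)],$$
so that $x=\bar c(x)+\bar e(x)$. Given $X_i$, the two outputs are independent and $\mathcal N(X_i,1)$. Therefore
$$\operatorname{Var}\big(\bar c(X_i)\big)=\operatorname{Cov}\big(c(Y_{k,i}),c(Y_{l,i})\big).$$

Since $|c|\le\lambda$, Pinsker's inequality shows that $\mathbb E[c(Y_{l,i})|Y_{k,i}]$ has variance at most $2\lambda^2I$. Since $c$ is 1-Lipschitz, $\operatorname{Var}(c(Y_{k,i}))\le1+V$. By the Cauchy–Schwarz inequality,
$$2\operatorname{Var}\big(\bar c(X_i)\big)\le2\sqrt{2\lambda^2I(1+V)}\le\epsilon(1+V)+\frac{2\lambda^2I}\epsilon.$$
Also, $\mathbb E[\bar e(X_i)^2]\le\mathbb E[e(Y_{k,i})^2]$ by Jensen's inequality. Hence
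$$V\le\epsilon(1+V)+\frac{2\lambda^2I}\epsilon+2\,\mathbb E[e(Y_{k,i})^2].$$

Average over $\mathcal G$, over $i$, and over ordered pairs $k\ne l$. Step 2 and (28) give
$$(1-\epsilon)V_m\le3\epsilon+\frac{4\lambda^2(m+1)}\epsilon\,\ell+8v\Delta.$$
Since $\epsilon\le\frac12$, the lemma follows. ∎

## Appendix C: Limits of the Matrices $\mathsf A$ and $\mathsf Q$

For two sequences of $n\times n$ matrices, write $\mathsf M\approx\mathsf N$ if their operator norms are bounded in $n$ and $\|\mathsf M-\mathsf N\|_F^2=o(n)$. This relation is preserved by sums, products, and transposes. It also preserves the limits of $\frac1n\operatorname{tr}(\cdot)$ and $\frac1n\|\cdot\|_F^2$.

We use the following standard facts [17], valid for continuous $u$ and $u'$:
$$\|\mathsf T(u)\|_{\rm op}\le\max|u|,\qquad\mathsf T(u)\mathsf T(u')\approx\mathsf T(uu'),$$
$$\tfrac1n\operatorname{tr}\mathsf T(u)=\langle u\rangle,\qquad\tfrac1n\|\mathsf T(u)\|_F^2\to\|u\|^2.$$

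Consider one receiver. Let $\tilde Z_i=\sum_{d\ge0}H_dE_{i-d}$ be the Wold representation of its noise, with unit-variance innovations $E_j$. Then $|H|^2=S$. The function $H$ is continuous by the Wiener–Lévy theorem, because $S$ is positive and has absolutely summable coefficients.

The whitened sample $Z_j$ is the normalized error in predicting $\tilde Z_j$ from the $j-1$ preceding samples. Prediction from a finite past converges in mean square to prediction from the infinite past. Hence $\mathbb E[(Z_j-E_j)^2]\to0$ as $j\to\infty$.

The $(i,j)$ entries of $\mathsf L$ and $\mathsf T(H)$ are $\mathbb E[\tilde Z_iZ_j]$ and $\mathbb E[\tilde Z_iE_j]$, respectively. Because $\mathsf T(S)\preceq S_{\max}\mathsf I$, every square-integrable $W$ satisfies
$$\sum_{i\le n}\big(\mathbb E[\tilde Z_iW]\big)^2\le S_{\max}\,\mathbb E[W^2].$$
Taking $W=Z_j-E_j$ and summing over $j$ gives
$$\|\mathsf L-\mathsf T(H)\|_F^2\le S_{\max}\sum_{j\le n}\mathbb E[(Z_j-E_j)^2]=o(n).$$

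Thus $\Lambda=\mathsf L^{\mathsf T}\mathsf L\approx\mathsf T(S)$. Uniform approximation by algebraic polynomials on $[S_{\min},S_{\max}]$ then gives $\chi(\Lambda)\approx\mathsf T(\chi\circ S)$ for every continuous $\chi$. In particular,
$$\mathsf A\approx\mathsf T(a),\qquad \mathsf Q\approx\mathsf T(q),\qquad \log\mathsf A\approx\mathsf T(\log a).$$
All the limits used in Section VII follow. ∎
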